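\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Truncated birth processes with long range dispersion:\\
the exact condition for linear spread and superlinear rates\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a branching random walk on $\R^d$ whose birth rate is capped at $1$ at each point, with an arbitrary positive, radial, non-increasing dispersion kernel $a$. We prove that the system has a deterministic speed, which is finite if and only if $\int_1^\infty r^3a(r)^{2/(d+1)}dr<\infty$. Under a growth condition we also find the time needed to reach a given distance, up to constant factors. For a kernel decaying as $r^{-2\alpha}$ the critical value is $\alpha=d+1$, and not $\frac{d+3}{2}$ as had been conjectured. At the critical value the radius of the population is of order $t(\log t)^{(d+1)/4}$, and for $d<\alpha<d+1$ it is of order $t^{1/(\alpha-d)}$. The same proof gives the exact condition for linear growth in long-range first-passage percolation.
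\end{abstract}

\section{Introduction}

We determine how fast the truncated birth process of \cite{BDKLO} spreads when its dispersion kernel has a heavy tail. Bezborodov, Di Persio, Krueger and Tkachov \cite[Theorems 2.1 and 2.7]{BDKT} treated the kernel $c_\alpha(1+|x|^2)^{-\alpha}$ on the line. They proved that the spread is at most linear for $\alpha>2$, and that for $\alpha\le 2$ every linear bound is exceeded at arbitrarily large times. For dimension $d$ they proposed, on heuristic grounds, the critical value $\frac{d+3}{2}$ \cite[Section 3]{BDKT}. We know of no later progress on these questions for this model.

Without the cap, polynomial tails lead to exponentially fast spread \cite{Dur83}. For kernels with an exponential moment, a shape theorem in all dimensions is proved in \cite{BDKLO}. Conditions for linear and for superlinear spread are given in \cite{GM08} for Deijfen's outburst model and in \cite{BK} for the continuous-time frog model.

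The closest relative of our process is long-range first-passage percolation, where a site holds at most one particle. Its one-dimensional version goes back to Mollison \cite{Mol72}. For rates $r^{-s+o(1)}$ on $\Z^d$, Chatterjee and Dey \cite{CD16} proved linear growth for $s>2d+1$ and growth $t^{1/(s-2d)+o(1)}$ for $2d<s<2d+1$; see also \cite{HF14} for a non-rigorous treatment. They left open the growth rate at $s=2d+1$ and the exact condition for linear growth.

Gou\'er\'e and Marchand \cite{GM08} bounded the speed of a growth model by comparing it with greedy paths. For greedy lattice paths and animals, the necessary condition for linear growth in \cite{CGGK} and the sufficient one in \cite{Mar02} do not match. Ganguly, Ginsburg and Nam \cite{GGN} showed by a multiscale construction that the former is not sufficient. Baslingker, Spivak and Vir\'ag \cite{BSVa,BSVb} recently found the exact condition, which involves the power $\frac{2}{d+1}$. Our upper bound on the speed combines the comparison idea of \cite{GM08} with the method of \cite{BSVa,BSVb}. Our lower bound, like those in \cite{GGN,BSVa}, collects contributions from thin tubes at all scales. The additional difficulty here is that the scales interact: whether a long jump is worth waiting for depends on the speed already produced by shorter jumps.

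Our main result is Theorem \ref{thm:main}, a necessary and sufficient condition for linear spread in every dimension. Theorem \ref{thm:rate} gives the spread rate beyond the linear regime. Theorem \ref{thm:power} applies both to the kernel of \cite{BDKT}. It disproves the conjectured critical value for all $d\ge2$, and its superlinear rates are new also for $d=1$. Theorem \ref{thm:fpp} settles the two problems from \cite{CD16} mentioned above. We do not revisit the mesoscopic equation of \cite{BDKT}.

Section \ref{sec:model} defines the model and states the results. Sections \ref{sec:upper} and \ref{sec:lower} bound passage times on the lattice from below and from above. In Section \ref{sec:cont} we carry these bounds over to continuous space and prove the theorems.

\section{The model, assumptions and results}\label{sec:model}

Let $d\ge1$. A \emph{kernel} is a non-increasing function $a:[0,\infty)\to(0,\infty)$ with $\int_{\R^d}a(|z|)dz<\infty$. For a finite set $\eta\subset\R^d$ put
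\begin{equation}\label{eq:b}
b(x,\eta)=1\wedge\sum_{y\in\eta}a(|x-y|),\qquad x\in\R^d .
\end{equation}
The birth process $(\eta_t)$ is the Markov jump process which, in state $\eta$, adds a particle in $dx$ at rate $b(x,\eta)dx$. Unless stated otherwise, $\eta_0=\{0\}$. The total rate is at most a constant times the number of particles, so there is no explosion. The dynamics is invariant under isometries. It is also attractive: since $b$ increases with $\eta$, processes started from nested sets can be coupled so that they stay nested.

For $x\in\Z^d$ let $Q_x=x+[-\frac12,\frac12)^d$ be the \emph{cell} of $x$, and let $\tau(x)=\inf\{t:\eta_t\cap Q_x\neq\varnothing\}$. The outer and inner radii of the population are
\[
R_t=\max\{|y|:y\in\eta_t\},\qquad \rho_t=\min\{|x|:x\in\Z^d,\ \tau(x)>t\}.
\]

\begin{thm}\label{thm:main}
For every kernel there is a constant $\mathsf v\in(0,\infty]$ such that a.s.
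\[
\lim_{t\to\infty}\frac{\rho_t}{t}=\lim_{t\to\infty}\frac{R_t}{t}=\mathsf v .
\]
The speed $\mathsf v$ is finite if and only if
\begin{equation}\label{eq:crit}
\int_1^\infty r^3\,a(r)^{\frac{2}{d+1}}\,dr<\infty .
\end{equation}
\end{thm}

\begin{rmk}
For $d=1$, \eqref{eq:crit} says that the kernel has a third moment. For $d\ge2$ the analogous moment, of order $d+2$, is not enough. If $a(r)\asymp r^{-2d-2}(\log r)^{-q}$ at infinity, this moment is finite for $q>1$, while \eqref{eq:crit} holds only for $q>\frac{d+1}{2}$.
\end{rmk}

To describe superlinear spread, put $\beta=\frac{2}{d+1}$ and, for $r\ge1$,
\begin{equation}\label{eq:GVT}
G(r)=1+\int_1^r\bigl(s^{2d+\theta}a(s)\bigr)^\beta\,\frac{ds}{s},\qquad
V(r)=G(r)^{\frac{1}{\theta\beta}},\qquad T(r)=\frac{r}{V(r)} .
\end{equation}
For the birth process we always take $\theta=2$, so that \eqref{eq:crit} means $G(\infty)<\infty$. The value $\theta=1$ is reserved for Theorem \ref{thm:fpp}. We call a kernel \emph{moderate} if there are $K\ge1$ and $\eps\in(0,1]$ such that
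\begin{equation}\label{eq:mod}
V(\lambda r)\le K\lambda^{1-\eps}V(r),\qquad \lambda,r\ge1 .
\end{equation}
Every kernel with $G(\infty)<\infty$ is moderate. Define the exit and covering times
\[
\tau^-(r)=\min_{|x|>r}\tau(x),\qquad \tau^+(r)=\max_{|x|\le r}\tau(x).
\]
Since $\tau^-(r)\le\tau^+(r+1)$, the next theorem shows that both are of order $T(r)$.

\begin{thm}\label{thm:rate}
For a moderate kernel there are $c,C>0$ such that for all $r,u\ge1$
\[
\P\{\tau^-(r)\le T(r)/u\}\le C/u,\qquad \P\{\tau^+(r)\ge uT(r)\}\le Ce^{-cu}.
\]
\end{thm}

We write $X_t\asymp_\P\varphi(t)$ if $\lim_{\lambda\to\infty}\liminf_{t\to\infty}\P\{\lambda^{-1}\le X_t/\varphi(t)\le\lambda\}=1$.

\begin{thm}\label{thm:power}
Let $a(r)=c_\alpha(1+r^2)^{-\alpha}$ with $c_\alpha>0$ and $\alpha>\frac d2$.
\begin{itemize}
\item[(i)] The speed is finite if and only if $\alpha>d+1$.
\item[(ii)] Let $\alpha=d+1$ and $\varphi(t)=t(\log t)^{(d+1)/4}$. Then $\rho_t,R_t\asymp_\P\varphi(t)$. Moreover, there are constants $c,C>0$ such that a.s.
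\[
\liminf_{t\to\infty}\frac{\rho_t}{\varphi(t)}\ge c,\qquad
\limsup_{t\to\infty}\frac{R_t}{\varphi(t)}\ \begin{cases}\le C,& d\ge2,\\ =\infty,& d=1.\end{cases}
\]
\item[(iii)] If $d<\alpha<d+1$, then $\rho_t,R_t\asymp_\P t^{1/(\alpha-d)}$.
\item[(iv)] If $\alpha\le d$, then a.s. $\rho_t$ grows faster than every power of $t$.
\end{itemize}
\end{thm}

We do not determine the rate in case (iv).

By \emph{long-range first-passage percolation} we mean the process $\eta_t\subset\Z^d$, $\eta_0=\{0\}$, in which a vacant site $y$ is added at rate $\sum_{x\in\eta_t}a(|x-y|)$. We define $\tau$, $\tau^\pm$, $R_t$ and $\rho_t$ for it by the same formulas.

\begin{thm}\label{thm:fpp}
Consider long-range first-passage percolation. If
\[
\int_1^\infty\bigl(r^{2d+1}a(r)\bigr)^{\frac{2}{d+1}}\frac{dr}{r}<\infty,
\]
then there are $c,C>0$ such that a.s. $\rho_t\ge ct$ and $R_t\le Ct$ for large $t$. Otherwise $\rho_t/t\to\infty$ a.s. Theorem \ref{thm:rate} holds for this process with $\theta=1$ in \eqref{eq:GVT}. In particular, if $a(r)\asymp r^{-2d-1}$ at infinity, then $\rho_t,R_t\asymp_\P t(\log t)^{(d+1)/2}$.
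\end{thm}

\begin{rmk}
In \cite{CD16} edges are measured in the $\ell^1$ norm. The criterion is the same in that case, because the process is monotone in its rates and a dilation of $a$ does not affect convergence of the integral. The conjecture in \cite{BDKT} is stated for the lattice version of \eqref{eq:b}. Our couplings use only bounds on the birth rate in each cell, so the dichotomy in Lemma \ref{lem:dich} holds for that version with the same proof.
\end{rmk}

\emph{Notation and conventions}. The closed Euclidean ball is $B(x,r)$. For $x\in\R^d$, $[x]$ is the lattice point whose cell contains $x$. Positive constants $c,C$ depend only on $d$ and the kernel and may change from line to line; $f\asymp g$ means $cg\le f\le Cg$. An \emph{edge} is an ordered pair $(x,y)$ of distinct points of $\Z^d$, and its length is $|x-y|$. Given edge weights $w$, the passage time $D(x,y)$ is the infimum of the total weights of directed paths from $x$ to $y$. Throughout, $\theta\in\{1,2\}$. We pass between times and radii by means of
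\begin{equation}\label{eq:invert}
\tau^+(r)\le t\iff\rho_t>r,\qquad \tau^-(r)>t\ \Longrightarrow\ R_t\le r+\sqrt d,\qquad \rho_t\le R_t+2 .
\end{equation}
Note that $V$ is increasing, $V(1)=T(1)=1$, and for a moderate kernel
\begin{equation}\label{eq:Treg}
K^{-1}\lambda^\eps T(r)\le T(\lambda r)\le\lambda T(r),\qquad\lambda,r\ge1 .
\end{equation}

\emph{Outline of the proofs}. The number of particles in an occupied cell grows linearly in time. This allows us to place the birth process between two first-passage models. In the faster one, a path that is much quicker than $T(r)$ must cover a fixed fraction of its length with exceptionally quick edges, and Proposition \ref{prop:upper} shows that this is unlikely. In the slower one, we improve an affine bound on mean passage times scale by scale, which gives Proposition \ref{prop:lower}. The Markov property turns this bound on the mean into tail estimates and a limit shape.

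\section{Lattice passage times. An upper bound on the speed}\label{sec:upper}

\emph{Heuristics for the function $V$}. This paragraph is not used in the proofs. Suppose that on scale $r$ the population moves at speed $V$. It crosses a ball of radius $r$ in time $r/V$, and meanwhile each cell acquires about $r/V$ particles. A jump of length about $r$ has $r^d$ possible starting cells and $r^d$ possible landing cells. So it occurs during the crossing with probability about $p=r^{2d}(r/V)^2a(r)$. Over a distance $L$, a sideways detour of size $\sqrt{Lr}$ costs extra length of order $r$. A tube of this width contains $(L/r)^{1/\beta}$ balls, so one jump is gained per distance $L=rp^{-\beta}$. This suggests $dV/V\approx p^\beta\,dr/r$, which leads to \eqref{eq:GVT}.

We begin with two elementary estimates. Put $m_k=2^{k(2d+\theta)}a(2^{k-1})$ for $k\ge0$.

\begin{lem}\label{lem:dyadic}
We have $G(\infty)<\infty$ if and only if $\sum_k m_k^\beta<\infty$. Moreover, for $n\ge0$ and $r\ge1$,
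\[
\sum_{k=0}^n m_k^\beta\le CV(2^n)^{\theta\beta},\qquad m_n\le CV(2^n)^\theta,\qquad a(r)\le Cr^{-2d}T(r)^{-\theta}.
\]
\end{lem}
\begin{proof}
Let $k\ge2$. As $a$ is non-increasing, the increment of $G$ over $[2^{k-2},2^{k-1}]$ is at least $cm_k^\beta$, and its increment over $[2^{k-1},2^k]$ is at most $Cm_k^\beta$. Together with $G\ge1$, this gives the equivalence and the first two bounds. The third follows from the second with $2^n\le r<2^{n+1}$.
\end{proof}

\begin{lem}\label{lem:tilt}
There is $C_1=C_1(d)$ such that for all unit vectors $\mathbf e$, all $q\in(0,1]$ and all $k\ge0$,
\[
\sum_{z\in\Z^d}\exp\Bigl\{-2^{-k}\bigl((1+q)|z|-z\cdot\mathbf e\bigr)\Bigr\}\le C_12^{kd}q^{-1/\beta}.
\]
\end{lem}
\begin{proof}
The exponent is $3$-Lipschitz in $z$, so the sum is at most $C$ times the corresponding integral. In polar coordinates the integral equals
\[
2^{kd}(d-1)!\int_{S^{d-1}}(q+1-\omega\cdot\mathbf e)^{-d}\,d\omega .
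\]
For $d=1$ the last integral is at most $2/q$. For $d\ge2$ it is at most $C\int_0^\infty\phi^{d-2}(q+\phi^2)^{-d}d\phi\le Cq^{-(d+1)/2}$.
\end{proof}

The next lemma is a tail version of the greedy path bound of Baslingker, Spivak and Vir\'ag \cite[Section 2]{BSVb}. The method is theirs: levels are exposed from the top down, and new points are inserted using an exponential tilt. We truncate the partition function instead of taking its logarithm. This makes the failure probability linear in the densities $p_k$, which we need for the almost sure statements.

Let $\nu(x)$, $x\in\Z^d$, be independent \emph{marks} with values in $\{-1,0,\dots,n\}$. A \emph{chain} is a non-empty sequence $\pi=(y_1,\dots,y_j)$ of distinct sites with non-negative marks. With $y_0=0$, its length and gain are
\[
\ell(\pi)=\sum_{i=1}^j|y_i-y_{i-1}|,\qquad g(\pi)=\sum_{i=1}^j2^{\nu(y_i)} .
\]

\begin{lem}\label{lem:greedy}
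There are $c_1,C>0$ depending only on $d$ with the following property. Suppose that $\P\{\nu(x)=k\}\le p_k2^{-kd}$ for all $x$ and $0\le k\le n$, where $p_k>0$ and $\sum_{k=0}^np_k^\beta\le c_1$. Then for $h\ge0$
\[
\P\bigl\{16g(\pi)\ge2\ell(\pi)+h\text{ for some chain }\pi\bigr\}\le C\sum_{k=0}^np_k\exp(-2^{-k}h).
\]
\end{lem}
\begin{proof}
Put
\[
\chi_k=8e^{16}p_k2^{-kd},\qquad q_k=(16e^{16}C_1p_k)^\beta,\qquad s_k=\chi_k\sum_{z\in\Z^d}\exp(-2^{-k}|z|)\le Cp_k .
\]
Choose $c_1$ so small that $\sum q_k\le1$, $\sum p_k\le\frac12$ and all $s_k\le\frac12$. Let $\lambda_0=2$ and $\lambda_{k+1}=\lambda_k-q_k$, so that $\lambda_k\ge1$. For a chain $\pi$ with $j$ points define
\[
\Phi_k(\pi)=4^j\exp\bigl\{2^{-k}\bigl(16g(\pi)-\lambda_k\ell(\pi)-h\bigr)\bigr\}.
\]
Let $W_k\in[0,\infty]$ be the sum of $\Phi_k(\pi)$ over all chains whose marks are at least $k$. Then $W_{n+1}=0$, and the event in the lemma implies $W_0\ge1$.

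Fix $k\le n$, and let $\mathcal G$ be generated by the variables $\nu(x)\vee k$, $x\in\Z^d$. Given $\mathcal G$, the events $\{\nu(x)=k\}$ are independent. Each has conditional probability at most $2p_k2^{-kd}$, because $\P\{\nu(x)\le k\}\ge\frac12$. Apart from its effect on the length, a point of mark $k$ contributes a factor $4e^{16}$ to $\Phi_k$. Thus in $\E[W_k\mid\mathcal G]$ each such point carries a factor at most $\chi_k$. Having taken the expectation, we may drop the requirement that these points be distinct.

Consider inserting $i\ge0$ points of mark $k$ between two sites $x$ and $y$. Let $z_1,\dots,z_{i+1}$ be the resulting steps, and choose a unit vector $\mathbf e$ with $(y-x)\cdot\mathbf e=|y-x|$. Since $\lambda_{k+1}\ge1$,
\[
\lambda_k\sum_{l=1}^{i+1}|z_l|-\lambda_{k+1}|y-x|
=\sum_{l=1}^{i+1}\Bigl(q_k|z_l|+\lambda_{k+1}(|z_l|-z_l\cdot\mathbf e)\Bigr)
\ge\sum_{l=1}^{i}\bigl((1+q_k)|z_l|-z_l\cdot\mathbf e\bigr).
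\]
We have $\chi_kC_12^{kd}q_k^{-1/\beta}=\frac12$, so Lemma \ref{lem:tilt} gives
\begin{equation}\label{eq:insert}
\sum_{i\ge0}\chi_k^i\sum_{z_1,\dots,z_i}\exp\Bigl\{-2^{-k}\lambda_k\sum_{l=1}^{i+1}|z_l|\Bigr\}\le2\exp\bigl\{-2^{-k}\lambda_{k+1}|y-x|\bigr\}.
\end{equation}
Appending points of mark $k$ at the end of a chain gives a factor at most $\sum_{i\ge0}s_k^i\le2$.

Now group the chains in $W_k$ by what remains when their points of mark $k$ are deleted. Those for which nothing remains contribute at most $2s_k\exp(-2^{-k}h)$ to $\E[W_k\mid\mathcal G]$. If a chain $\pi$ with $j\ge1$ points remains, we apply \eqref{eq:insert} to each of its $j$ segments and obtain a contribution of at most
\[
2^{j+1}4^j\exp\bigl\{2^{-k}\bigl(16g(\pi)-\lambda_{k+1}\ell(\pi)-h\bigr)\bigr\}\le\Phi_{k+1}(\pi)^2 .
\]
Hence $\E[W_k\mid\mathcal G]\le Cp_k\exp(-2^{-k}h)+W_{k+1}^2$. Since $\E[W_k\wedge1\mid\mathcal G]\le1\wedge\E[W_k\mid\mathcal G]$ and $1\wedge W_{k+1}^2\le1\wedge W_{k+1}$, we get
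\[
\E[W_k\wedge1]\le Cp_k\exp(-2^{-k}h)+\E[W_{k+1}\wedge1].
\]
Summing over $k$ gives the required bound on $\E[W_0\wedge1]\ge\P\{W_0\ge1\}$.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop:upper}
Let $a$ be moderate. Suppose that the families of weights $w(x,\cdot)$, $x\in\Z^d$, are independent of one another, and that
\begin{equation}\label{eq:wtail}
\P\{w(x,y)\le s\}\le C(s+s^\theta)\,a(|x-y|/2),\qquad s\ge0 .
\end{equation}
Then there is $u_0\ge1$ such that for all $u\ge u_0$ and $n\ge0$
\[
\P\Bigl\{\inf_{|x|>2^n}D(0,x)<\frac{T(2^n)}{4u}\Bigr\}\le\frac{C\delta_n}{u},
\qquad
\delta_n:=2^{-\eps n}+\frac{1}{V(2^n)^\theta}\sum_{k\ge0}2^{-(d+\theta)|k-n|}m_k .
\]
The sequence $(\delta_n)$ is bounded.
\end{prop}
\begin{proof}
By Lemma \ref{lem:dyadic} and \eqref{eq:mod}, $m_k\le C2^{\theta|k-n|}V(2^n)^\theta$, so $(\delta_n)$ is bounded.

Put $v=uV(2^n)$ and $t=T(2^n)/(4u)$, so that $vt=2^n/4$. An edge has \emph{level} $k$ if its length lies in $[2^k,2^{k+1})$. At most $C2^{kd}$ edges of level $k$ leave a site. Let $\mathcal L$ be the event that some edge of level greater than $n$ starting in $B(0,2^n)$ has weight at most $t$. Since $T\ge K^{-1}$, we have $t+t^\theta\le CT(2^n)^\theta/u$. Therefore
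\[
\P(\mathcal L)\le\frac Cu\,2^{nd}\,T(2^n)^\theta\sum_{k>n}2^{-k(d+\theta)}m_k\le\frac{C\delta_n}{u}.
\]

Call an edge $(x,y)$ \emph{quick} if $w(x,y)\le|x-y|/v$. Let $\nu(x)$ be the largest $k\le n$ such that a quick edge of level $k$ leaves $x$, and let $\nu(x)=-1$ if there is none. These marks are independent. By \eqref{eq:wtail}, for $0\le k\le n$,
\[
2^{kd}\,\P\{\nu(x)=k\}\le Cm_k\Bigl(\frac{2^{k(1-\theta)}}{v}+\frac1{v^\theta}\Bigr)\le\frac Cu\Bigl(2^{-\eps k}+\frac{m_k}{V(2^n)^\theta}\Bigr)=:p_k .
\]
The second inequality is immediate for $\theta=1$. For $\theta=2$ it uses $m_k2^{-k}/V(2^n)\le CV(2^k)2^{-k}\le C2^{-\eps k}$. By Lemma \ref{lem:dyadic}, $\sum_{k\le n}p_k^\beta\le Cu^{-\beta}$. This is at most $c_1$ if $u_0$ is large.

Suppose that the event in the proposition occurs and $\mathcal L$ does not. Take a self-avoiding path from $0$ of weight less than $t$, stopped at its first site outside $B(0,2^n)$. Its Euclidean length $\ell$ exceeds $2^n$, and all its edges have level at most $n$. The edges that are not quick have total length at most $vt=2^n/4$. So the quick ones have total length at least $\ell-2^n/4\ge(\ell+2^n)/4$. Their starting points, taken in order, form a chain $\pi$ with $\ell(\pi)\le\ell$. A quick edge of this path starting at $x$ is shorter than $2\cdot2^{\nu(x)}$. Hence $2g(\pi)\ge(\ell+2^n)/4$, and so $16g(\pi)\ge2\ell(\pi)+2^n$. By Lemma \ref{lem:greedy}, such a chain exists with probability at most
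\[
C\sum_{k=0}^np_k\exp(-2^{n-k})\le C\sum_{k=0}^np_k2^{-(d+\theta)(n-k)}\le\frac{C\delta_n}{u}.\qedhere
\]
\end{proof}

\section{Lattice passage times. A matching lower bound on the speed}\label{sec:lower}

In this section $a$ is moderate. Let $E_{xy}$ be independent unit exponential variables, and consider the weights
\begin{equation}\label{eq:wstar}
w^*(x,y)=T(\ell)+\frac{E_{xy}}{T(\ell)^{\theta-1}\,a(\ell+\sqrt d)},\qquad\ell=|x-y|.
\end{equation}
For $\theta=2$ they describe a cell that first gathers $T(\ell)$ particles and then waits for one of them to make the jump. Let $D^*$ be the corresponding passage time. Our goal is the following estimate.

\begin{prop}\label{prop:lower}
If $r\ge1$ and $x,y\in\Z^d$ satisfy $|x-y|\le r$, then $\E D^*(x,y)\le CT(r)$.
\end{prop}

For $x,y\in\R^d$ let $D_r(x,y)$ be the $w^*$-passage time from $[x]$ to $[y]$ along edges of length at most $r$. It satisfies the triangle inequality and is independent of the weights of longer edges.

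\begin{defi}
We say that $H(r,\mu)$ holds if $\E D_r(x,y)\le\mu(|x-y|+r)$ for all $x,y\in\R^d$.
\end{defi}

The point of this definition is that it covers all distances at once. Useful edges of length about $r$ may be much further apart than $r$, and yet we shall not have to skip any scales.

\begin{lem}\label{lem:step}
For each $M\ge36$ there is $C_*=C_*(M,d)$ with the following property. Let $r\ge2\sqrt d$ and $0<\gamma\le1-12/M$. Suppose that $H(r,\mu)$ holds, and that every edge $(x,y)$ with length in $(r,Mr]$ satisfies
\begin{equation}\label{eq:closed}
\P\{w^*(x,y)>\mu r\}\le\exp\bigl\{-C_*\gamma^{1/\beta}r^{-2d}\bigr\}.
\end{equation}
Then $H(Mr,(1-\gamma)\mu)$ holds.
\end{lem}
\begin{proof}
Put $r'=Mr$. Call an edge with length in $(r,r']$ \emph{open} if its weight is at most $\mu r$. Let $\mathcal H$ be generated by the weights of the edges with length in $(r,r']$. As $D_r$ is independent of $\mathcal H$, we always have
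\begin{equation}\label{eq:direct}
\E[D_{r'}(x,y)\mid\mathcal H]\le\mu(|x-y|+r).
\end{equation}
On the event that the edge $(z,z')$ is open, we also have
\begin{equation}\label{eq:via}
\E[D_{r'}(x,y)\mid\mathcal H]\le\mu(|x-z|+|z'-y|+3r).
\end{equation}
In this proof $c$ depends only on $d$. Since $r\ge2\sqrt d$, each ball or cylinder below contains at least $c$ times its volume in lattice points.

\emph{Case 1: $\gamma\le\frac1{16}$.} Put $L=r'/(8\gamma)\ge2r'$. First let $y=x+L\mathbf e$ for a unit vector $\mathbf e$. Consider the edges $(z,z')$ such that
\[
z=x+s\mathbf e+\psi,\quad \tfrac L4\le s\le\tfrac L2,\quad\psi\perp\mathbf e,\quad|\psi|\le\sqrt{Lr},\qquad z'\in B\bigl(z+\tfrac{r'}2\mathbf e,r\bigr);
\]
for $d=1$ this means $\psi=0$. Their lengths lie in $(r,r']$, and their number is at least
\[
cL(Lr)^{\frac{d-1}2}r^d=c(L/r)^{1/\beta}r^{2d}\ge c\gamma^{-1/\beta}r^{2d}.
\]
By \eqref{eq:closed}, if $C_*$ is large then at least one of them is open with probability at least $\frac12$.

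Both $s$ and $s'=L-s-r'/2$ are at least $L/4$. From $\sqrt{s^2+|\psi|^2}\le s+|\psi|^2/(2s)$, and the same inequality for $s'$, we obtain
\[
|x-z|+|z'-y|\le(s+2r)+(s'+2r)+r=L-\tfrac{r'}2+5r .
\]
We use \eqref{eq:via} if one of these edges is open and \eqref{eq:direct} otherwise. Since $M\ge36$, this gives
\[
\E D_{r'}(x,y)\le\tfrac\mu2\bigl(L-\tfrac{r'}2+8r\bigr)+\tfrac\mu2(L+r)\le\mu\bigl(L-\tfrac{r'}8\bigr)=(1-\gamma)\mu L .
\]
For general $x,y$, cut the segment between them into pieces of length $L$ and one remaining piece of length $\ell<L$. By \eqref{eq:direct} and $\gamma L=r'/8$, the mean passage time of the remaining piece is at most
\[
\mu(\ell+r)\le(1-\gamma)\mu\ell+\mu\bigl(\tfrac{r'}8+r\bigr)\le(1-\gamma)\mu(\ell+r').
\]
Adding up the pieces yields $H(r',(1-\gamma)\mu)$.

\emph{Case 2: $\gamma>\frac1{16}$.} We claim that $\E D_{r'}(x,y)\le6\mu r$ whenever $|x-y|\le r'/2$. For $|x-y|\le4r$ this follows from \eqref{eq:direct}. Otherwise there are at least $cr^{2d}$ edges from $B(x,r)$ to $B(y,r)$, all with length in $(r,r']$. The probability that none of them is open is at most $\exp(-cC_*16^{-1/\beta})$, which is at most $1/M$ for large $C_*$. By \eqref{eq:via} and \eqref{eq:direct},
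\[
\E D_{r'}(x,y)\le5\mu r+\tfrac1M\,\mu\bigl(\tfrac{r'}2+r\bigr)\le6\mu r,
\]
as claimed. Cutting an arbitrary segment into pieces of length at most $r'/2$, we get
\[
\E D_{r'}(x,y)\le6\mu r\Bigl(\frac{2|x-y|}{r'}+1\Bigr)\le\frac{12}M\,\mu\,(|x-y|+r').
\]
As $12/M\le1-\gamma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $M\ge36$ with $M^\eps\ge12K$. For a large constant $A$ and $k\ge0$ put
\[
r_k=2\sqrt d\,M^k,\qquad\mu_k=\frac A{V(r_{k+2})},\qquad\gamma_k=1-\frac{V(r_{k+2})}{V(r_{k+3})}.
\]
Then $\mu_{k+1}=(1-\gamma_k)\mu_k$, and $0<\gamma_k\le1-12/M$ by \eqref{eq:mod}. We prove $H(r_k,\mu_k)$ by induction. The constants $c,C$ in the induction do not depend on $A$ or $k$.

Nearest-neighbor paths show that $H(r_0,\mu_0)$ holds if $A$ is large. For the induction step it is enough to check \eqref{eq:closed}. By \eqref{eq:GVT} and the monotonicity of $a$,
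\[
\gamma_k\le\log\frac{V(r_{k+3})}{V(r_{k+2})}\le\frac{G(r_{k+3})-G(r_{k+2})}{\theta\beta\,G(r_k)}\le C\Bigl(\frac{r_k^{2d+\theta}a(r_{k+2})}{V(r_k)^\theta}\Bigr)^\beta,
\]
that is,
\begin{equation}\label{eq:gamma}
\gamma_k^{1/\beta}r_k^{-2d}\le CT(r_k)^\theta a(r_{k+2}).
\end{equation}
Let $(x,y)$ have length $\ell\in(r_k,r_{k+1}]$. By \eqref{eq:Treg}, $T(\ell)\asymp T(r_k)$ and $\mu_kr_k\ge cAT(r_k)$. So for large $A$ we have $T(\ell)\le\mu_kr_k/2$. Since also $\ell+\sqrt d\le r_{k+2}$, \eqref{eq:wstar} gives
\[
\P\{w^*(x,y)>\mu_kr_k\}\le\exp\bigl\{-cAT(r_k)^\theta a(r_{k+2})\bigr\}.
\]
By \eqref{eq:gamma}, one large value of $A$ makes \eqref{eq:closed} true for all $k$. Lemma \ref{lem:step} completes the induction.

Given $r\ge1$, take the least $k$ with $r_k\ge r$. Then $r_k\le Cr$, and for $|x-y|\le r$
\[
\E D^*(x,y)\le2\mu_kr_k\le\frac{2Ar_k}{V(r)}\le CA\,T(r).\qedhere
\]
\end{proof}

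\section{Continuous-space model}\label{sec:cont}

\emph{Lattice birth processes}. Let $\kappa>0$. Let $f(z,j)$ be defined for $z\in\Z^d\setminus\{0\}$ and integers $j\ge0$, with $0\le f(z,j)\le jf_0(z)$ for some summable $f_0$. The \emph{$(\kappa,f)$-process} $(\xi_t)$ starts from one particle at $0\in\Z^d$. It adds a particle at $y$ at rate $\kappa$ if $\xi(y)\ge1$, and at rate $\sum_{x\ne y}f(y-x,\xi(x))$ if $\xi(y)=0$. The total rate is at most linear in the number of particles, so it does not explode.

\begin{lem}\label{lem:fpp}
Let $N_x$ be Poisson processes of rate $\kappa$ and $E_{xy}$ unit exponential variables, all independent. The times at which the sites $y$ become occupied in the $(\kappa,f)$-process have the same joint law as the passage times $D(0,y)$ for the weights
\begin{equation}\label{eq:w}
w(x,y)=\inf\Bigl\{t:\int_0^tf\bigl(y-x,1+N_x(s)\bigr)ds\ge E_{xy}\Bigr\}.
\end{equation}
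\end{lem}
\begin{proof}
We build a process one jump at a time, starting with $\sigma_0=0$. Once $x$ has become occupied at time $\sigma_x$, put $\xi_t(x)=1+N_x(t-\sigma_x)$. A vacant site $y$ becomes occupied when one of the times $\sigma_x+w(x,y)$ is first reached. By the lack of memory of $N_x$ and $E_{xy}$, this is the $(\kappa,f)$-process. We have $\sigma_y\le\sigma_x+w(x,y)$ for all $x$, so $\sigma_y\le D(0,y)$. If $y\ne0$ becomes occupied, equality holds for some $x$ occupied earlier. Tracing these sites back to $0$ gives a path of weight $\sigma_y$.
\end{proof}

\emph{Coupling}. Consider two birth processes whose cell counts $X,Y$ satisfy $X\le Y$ at time zero. Suppose that, whenever $X\le Y$ and $X(y)=Y(y)$, the birth rate of the first process in the cell $y$ does not exceed that of the second. Then they can be coupled so that $X\le Y$ at all times. Indeed, in each cell we let both jump together at the smaller of the two rates, and let the one with the larger rate jump alone at the difference of the rates. A newborn particle of $(\eta_t)$ is placed in its cell with density proportional to $b$.

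From here through Lemma \ref{lem:dich}, $(\eta_t)$ is either the birth process, with $\theta=2$, or long-range first-passage percolation, with $\theta=1$. Its filtration is $(\mathcal F_t)$. A hat marks quantities built from a kernel $\hat a$, and constants may depend on $\hat a$.

\begin{prop}\label{prop:transfer}
\begin{itemize}
\item[(i)] If $a$ is moderate, then $\P\{\tau^-(2^n)<T(2^n)/(4u)\}\le C\delta_n/u$ for $u\ge u_0$ and $n\ge0$.
\item[(ii)] Let $a$ be any kernel and $\hat a\le a$ a moderate kernel. If $r\ge1$ and $x,y\in\Z^d$ satisfy $|x-y|\le r$, then $\E\tau(y)\le C\hat T(r)$, uniformly over finite initial configurations with a particle in $Q_x$.
\end{itemize}
\end{prop}
\begin{proof}
We first treat the birth process.

(i) Take $\kappa=1$ and $f(z,j)=j\bar a(z)$, where $\bar a(z)=a((|z|-\sqrt d)_+)\le Ca(|z|/2)$. Suppose that the cell counts of $\eta$ are at most $\xi$. The birth rate of $\eta$ in $Q_y$ is always at most $1$. If $\xi(y)=0$, it is also at most $\sum_{x\neq y}\xi(x)\bar a(y-x)$. So the $(\kappa,f)$-process dominates the cell counts of $(\eta_t)$. The families $w(x,\cdot)$ in \eqref{eq:w} are independent, and
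\[
\P\{w(x,y)\le s\}\le\bar a(y-x)\,\E\int_0^s(1+N_x(s'))ds'=\bigl(s+\tfrac{s^2}2\bigr)\bar a(y-x).
\]
Now apply Lemma \ref{lem:fpp} and Proposition \ref{prop:upper}.

(ii) We may assume that $x=0$. Put $J(z)=\lceil\hat T(|z|)\rceil$ and
\[
f(z,j)=\kappa J(z)\,\hat a(|z|+\sqrt d)\,\1\{j\ge J(z)\}.
\]
By Lemma \ref{lem:dyadic} and $\hat T\ge c$, we have $f(z,j)\le C\kappa|z|^{-2d}$. Hence we can choose $\kappa\le1\wedge a(\sqrt d)$ so small that $\sum_z\sup_jf(z,j)\le1$. This deals with the cap in \eqref{eq:b}: if the cell counts of $\eta$ are at least $\xi$, then for every site $y'$
\[
\sum_{x'\ne y'}f(y'-x',\xi(x'))\le1\wedge\sum_{x'}\xi(x')\,a(|y'-x'|+\sqrt d)\le\inf_{Q_{y'}}b(\cdot,\eta).
\]
In an occupied cell, $b\ge1\wedge a(\sqrt d)\ge\kappa$. So the cell counts of $(\eta_t)$ dominate the $(\kappa,f)$-process.

For an edge $(x',y')$ with $z=y'-x'$, the weight \eqref{eq:w} is the time at which $N_{x'}$ reaches $J(z)-1$, plus $E_{x'y'}/\bigl(\kappa J(z)\hat a(|z|+\sqrt d)\bigr)$. Its conditional mean given all the exponential variables is at most $\kappa^{-1}\hat w^*(x',y')$. The mean of an infimum is at most the infimum of the means, so $\E\tau(y)\le\E D(0,y)\le\kappa^{-1}\E\hat D^*(0,y)$. Now apply Proposition \ref{prop:lower}.

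Long-range first-passage percolation is the set of occupied sites for $f(z,j)=a(|z|)\1\{j\ge1\}$, and it is monotone in the initial set. Its weights are $E_{xy}/a(|x-y|)$. They satisfy \eqref{eq:wtail} and are at most $\hat w^*(x,y)$, so Propositions \ref{prop:upper} and \ref{prop:lower} apply directly.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\hat a\le a$ be a moderate kernel. There are $C_2,C,c>0$ such that:
\begin{itemize}
\item[(i)] if $n\in\N$, $r\ge1$ and $|x-y|\le nr$, then $\P\{\tau(y)-\tau(x)>C_2n\hat T(r)\}\le(2/e)^n$;
\item[(ii)] a.s. $\tau^+(r)\le Cr/\hat V(\sqrt r)$ for all large $r$;
\item[(iii)] $\P\{\tau^+(r)\ge u\hat T(r)\}\le Ce^{-cu}$ for all $r,u\ge1$.
\end{itemize}
\end{lem}
\begin{proof}
Let $|x-y|\le(1+\sqrt d)r$, and let $\sigma\ge\tau(x)$ be a finite stopping time. The cell $Q_x$ stays occupied after $\sigma$. By Proposition \ref{prop:transfer}(ii), \eqref{eq:Treg} and Markov's inequality, $Q_y$ is reached in each subsequent period of length $C\hat T(r)$ with conditional probability at least $\frac12$. Hence, for a large $C_2$,
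\begin{equation}\label{eq:expmom}
\E\Bigl[\exp\frac{(\tau(y)-\sigma)_+}{C_2\hat T(r)}\Bigm|\mathcal F_\sigma\Bigr]\le2 .
\end{equation}

(i) Put $x_i=[x+\frac in(y-x)]$ and $\sigma_i=\max_{l\le i}\tau(x_l)$ for $0\le i\le n$. Then $|x_i-x_{i-1}|\le(1+\sqrt d)r$ and $\sigma_i-\sigma_{i-1}=(\tau(x_i)-\sigma_{i-1})_+$. Applying \eqref{eq:expmom} $n$ times gives $\E\exp\{(\sigma_n-\sigma_0)/(C_2\hat T(r))\}\le2^n$, and (i) follows.

(ii) Apply (i) with $x=0$ and $r=n$ to all $|y|\le n^2$. By the Borel--Cantelli lemma, a.s. $\tau^+(n^2)\le C_2n^2/\hat V(n)$ for large $n$. Now take $n=\lceil\sqrt r\,\rceil$.

(iii) By \eqref{eq:Treg} it suffices to take $r=2^n$. For $|x|\le2^n$, let $x^{(j)}$ be obtained by rounding each coordinate of $x$ towards zero to a multiple of $2^j$. Then $x^{(0)}=x$, $x^{(n+1)}=0$ and $|x^{(j)}-x^{(j+1)}|\le\sqrt d\,2^j$. For $0\le j\le n$, the pair $(x^{(j)},x^{(j+1)})$ takes at most $3^d2^{d(n-j)}$ values. By \eqref{eq:expmom}, the inequalities
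\[
\tau(x^{(j)})-\tau(x^{(j+1)})\le C_2\hat T(2^j)\bigl(u+d(n-j)\bigr)
\]
hold for all $x$ and $j$, except with probability at most $\sum_j2\cdot3^d(2/e)^{d(n-j)}e^{-u}\le Ce^{-u}$. By \eqref{eq:Treg}, $\hat T(2^j)\le C2^{-\hat\eps(n-j)}\hat T(2^n)$. Summing over $j$ therefore gives $\tau^+(2^n)\le Cu\hat T(2^n)$ outside the exceptional event.
\end{proof}

\begin{lem}\label{lem:dich}
Every kernel dominates a moderate one, and a.s. $\rho_t\ge ct$ for large $t$. If $G(\infty)=\infty$, then $\rho_t/t\to\infty$ a.s. If $G(\infty)<\infty$, then a.s. $R_t\le Ct$ for large $t$.
\end{lem}
\begin{proof}
Let $\hat a(r)=a(r)\wedge(1+r)^{-2d-\theta}$. Then $\hat G(\lambda r)\le\hat G(r)+\log\lambda\le(1+\log\lambda)\hat G(r)$, so $\hat a$ is moderate. As $\hat V\ge1$, Lemma \ref{lem:cover}(ii) and \eqref{eq:invert} give $\rho_t\ge ct$.

Suppose that $G(\infty)=\infty$. Since $\hat m_k\ge m_k\wedge c$, Lemma \ref{lem:dyadic} shows that $\hat G(\infty)=\infty$ as well. Lemma \ref{lem:cover}(ii) then gives $\tau^+(r)/r\to0$, and so $\rho_t/t\to\infty$ a.s.

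Suppose that $G(\infty)<\infty$. Then $a$ is moderate, and $\sum m_k<\infty$ because $\beta\le1$. Hence $\sum\delta_n<\infty$. By Proposition \ref{prop:transfer}(i) with $u=u_0$ and the Borel--Cantelli lemma, a.s. $\tau^-(2^n)\ge c2^n$ for large $n$. By \eqref{eq:invert}, $R_t\le Ct$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that there is a constant $\mu\in[0,\infty)$ such that
\begin{equation}\label{eq:shape}
\tau(y)/|y|\to\mu\quad\text{a.s. as }|y|\to\infty .
\end{equation}
By \eqref{eq:invert} this gives both limits with $\mathsf v=1/\mu$, and the criterion \eqref{eq:crit} is then Lemma \ref{lem:dich}. We use the second moment argument of Kesten and Hammersley, see \cite{Ham74}.

For $x\in\R^d$ let $S(x)$ be the first time at which there is a particle in $B(x,\sqrt d)$. Its law depends only on $|x|$, and $S(x)\le\tau([x])$. Let $U$ have the law of $\tau^+(3\sqrt d)$. It stochastically dominates $S(z)$ for all $|z|\le2\sqrt d$. All these variables have finite second moments by Lemma \ref{lem:cover}(iii).

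At time $S(x)$ there is a particle $x'\in B(x,\sqrt d)$. Restart the process from $x'$ alone. After an independent time distributed as $S(y)$, it has a particle $x''\in B(x+y,2\sqrt d)$. Restart once more from $x''$. By attractiveness and the strong Markov property, $S(x+y)$ is stochastically dominated by the sum of independent copies of $S(x)$, $S(y)$ and $U$.

For $|x|=r$ let $X_r=S(x)+U$, with $U$ independent of $S(x)$. Then $X_{r+s}$ is stochastically dominated by the sum of independent copies of $X_r$ and $X_s$. Thus $\E X_r$ is subadditive in $r$. It is also locally bounded, so $\E X_r/r$ converges to some $\mu\in[0,\infty)$. Furthermore,
\[
\E X_{2r}^2\le4\E X_r^2-2\,\mathrm{Var}(X_r).
\]
Telescoping gives $\sum_j4^{-j}\mathrm{Var}(X_{2^jr})\le2\E X_r^2$. By Chebyshev's inequality and the Borel--Cantelli lemma, for each fixed $x\ne0$,
\begin{equation}\label{eq:ray}
2^{-j}S(2^jx)\to\mu|x|\quad\text{a.s.}
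\end{equation}

Fix $\delta\in(0,1)$ and a finite $\delta$-net $F$ of $\{1\le|x|\le2\}$. By Lemma \ref{lem:cover}(i) with $r=1$ and the Borel--Cantelli lemma, a.s. for large $j$,
\begin{equation}\label{eq:equi}
|\tau(y)-\tau(y')|\le3C_2\delta2^j\quad\text{for all sites }y,y'\in B(0,2^{j+3})\text{ with }|y-y'|\le2\delta2^j .
\end{equation}
If $2^j\le|y|<2^{j+1}$, choose $x\in F$ with $|y-2^jx|\le\delta2^j$. Let $Q_{y'}$ be the cell of the first particle in $B(2^jx,\sqrt d)$. Then $\tau(y')\le S(2^jx)\le\tau([2^jx])$, and both sites are within $2\sqrt d$ of $2^jx$. So \eqref{eq:equi} gives $|\tau(y)-S(2^jx)|\le3C_2\delta2^j$ for large $j$. With \eqref{eq:ray}, this shows that a.s. $\limsup_{|y|\to\infty}\bigl|\tau(y)/|y|-\mu\bigr|\le(3C_2+\mu)\delta$. Letting $\delta\to0$ proves \eqref{eq:shape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The argument applies to both processes. The second bound is Lemma \ref{lem:cover}(iii) with $\hat a=a$. For the first, let $2^n\le r<2^{n+1}$, so that $\tau^-(r)\ge\tau^-(2^n)$ and $T(r)\le2T(2^n)$. If $u\ge9u_0$, apply Proposition \ref{prop:transfer}(i) with $u/9$ in place of $u$, and recall that $(\delta_n)$ is bounded. Smaller $u$ are covered by increasing $C$.
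\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
The integrand in \eqref{eq:crit} is of order $r^{3-4\alpha/(d+1)}$, which gives (i).

Let $d<\alpha<d+1$. Then $V(r)\asymp r^{d+1-\alpha}$, so $a$ is moderate and $T(r)\asymp r^{\alpha-d}$. For $r=\lambda t^{1/(\alpha-d)}\ge1$ we have $T(r)\asymp\lambda^{\alpha-d}t$. Theorem \ref{thm:rate} and \eqref{eq:invert}, used with large and with small $\lambda$, give (iii).

Let $\alpha\le d$, and take $\hat a(r)=c_\alpha(1+r^2)^{-\alpha'}$ with $d<\alpha'<d+1$. By Lemma \ref{lem:cover}(iii) with $r=2^n$ and $u=n$, a.s. $\tau^+(r)\le Cr^{\alpha'-d}\log r$ for large $r$. Letting $\alpha'\downarrow d$ gives (iv).

Let $\alpha=d+1$. Then $V(r)\asymp(1+\log r)^{(d+1)/4}$, and $a$ is moderate. For fixed $\lambda>0$ and large $t$ we have $c\lambda t\le T(\lambda\varphi(t))\le C\lambda t$, with $c,C$ independent of $\lambda$. As before, $\rho_t,R_t\asymp_\P\varphi(t)$. The almost sure lower bound follows from Lemma \ref{lem:cover}(ii) with $\hat a=a$. Since $(m_k)$ is bounded, $\delta_n\le Cn^{-(d+1)/2}$. For $d\ge2$ this is summable, and Proposition \ref{prop:transfer}(i) gives the almost sure upper bound.

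It remains to treat the upper limit for $d=1$, $\alpha=2$. Here we adapt the single-jump argument of \cite[Section 4]{BDKT}. Put $t_n=2^n$ and $\varphi_n=\varphi(t_n)$, and fix $\lambda\ge2$. For some $c_0\in(0,1)$, the events $A_n=\{\rho_{t_n}>c_0\varphi_n\}$ a.s. occur for all large $n$. On $A_n$, at least $c_0\varphi_n$ cells inside $[-2\varphi_n,2\varphi_n]$ are occupied at time $t_n$. Each of them then receives births at rate at least $1\wedge a(1)$. So for large $n$, with conditional probability at least $\frac12$, this interval holds at least $ct_n\varphi_n$ particles at time $2t_n$. In that case the birth rate in $[\lambda\varphi_n,2\lambda\varphi_n]$ is from then on at least
\[
\lambda\varphi_n\bigl(1\wedge ct_n\varphi_n\,a(3\lambda\varphi_n)\bigr)\ge c(\lambda)\,t_n/\varphi_n^2 .
\]
Since $t_n^2/\varphi_n^2\asymp1/n$, we get $\P\{R_{t_{n+2}}\ge\lambda\varphi_n\mid\mathcal F_{t_n}\}\ge c(\lambda)/n$ on $A_n$ for large $n$. By L\'evy's conditional Borel--Cantelli lemma along even $n$, a.s. $R_{t_{n+2}}\ge\lambda\varphi_n$ infinitely often. As $\varphi_{n+2}/\varphi_n\to4$ and $\lambda$ is arbitrary, $\limsup R_t/\varphi(t)=\infty$.
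\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fpp}]
The dichotomy is Lemma \ref{lem:dich} with $\theta=1$, and Theorem \ref{thm:rate} was proved for both processes. If $a(r)\asymp r^{-2d-1}$ at infinity, then $V(r)\asymp(1+\log r)^{(d+1)/2}$. The last assertion now follows from \eqref{eq:invert}, as in the proof of Theorem \ref{thm:power}(ii).
\end{proof}

\end{document}
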